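\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}
\newcommand{\C}{{\mathbf{C}}}
\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\cW}{{\mathcal{W}}}
\newcommand{\cVqm}{{\mathcal{V}_{\mathrm{qm}}}}
\newcommand{\vol}{\operatorname{Vol}}

\begin{document}
\setcounter{tocdepth}{1}
\title{Multiplier ideals and infinitely near points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Favre and Jonsson describing the
multiplier ideal of a plurisubharmonic function of two variables in terms of
valuations. The proof follows one sequence of point blowups until Skoda's
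integrability lemma applies. It uses neither the valuative tree, nor Demailly
approximation, nor the Ohsawa--Takegoshi theorem. It also gives strong openness
in dimension two, the volume estimate for sublevel sets, and the formula for the
singularity exponent in terms of Kiselman numbers.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $u$ be a plurisubharmonic (psh) function near the origin in $\C^2$. Its
multiplier ideal $\cJ(u)$ is formed by the holomorphic germs $\psi$ for which
$|\psi|^2e^{-2u}$ is integrable near the origin. Favre and
Jonsson~\cite[Theorem~4.1]{FJ2} proved that
\begin{equation*}
  \psi\in\cJ(u)
  \quad\Longleftrightarrow\quad
  \sup_{\nu\in\cVqm}\frac{\nu(u)}{\nu(\psi)+A(\nu)}<1.\tag{$\star$}
\end{equation*}
Here $\cVqm$ is the set of quasimonomial valuations and $A$ is the thinness, or
log discrepancy. In this way they settled the two-dimensional case of the
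openness conjecture of Demailly and Koll\'ar~\cite{DK}, and expressed the
singularity exponent of $u$ through Kiselman numbers.

\smallskip
Two routes to $(\star)$ are known to us. The original one shows that the
supremum is attained, by means of potential theory on the valuative tree. It
then uses Demailly approximation to reduce to ideals, which are treated by
log-resolution. The second works in every dimension. Boucksom, Favre and
Jonsson~\cite{BFJ} described $\bigcup_{\lambda>1}\cJ(\lambda u)$ by valuations,
and this ideal equals $\cJ(u)$ by the strong openness theorem of Guan and
Zhou~\cite{GZ1}, which followed Berndtsson's proof of openness~\cite{Ber}.
Strong openness now has several shorter proofs~\cite{Hiep,Lem,Chen,Tak}. The
valuative half of this route still rests on Demailly approximation, hence on the
Ohsawa--Takegoshi theorem, and on log-resolution. The volume estimate needs a
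further argument~\cite{GZ2}.

\smallskip
Our aim is to prove $(\star)$ and the consequences just mentioned without these
tools. We need three classical facts: the resolution of plane curves; Skoda's
lemma that $e^{-2v}$ is integrable where $v$ has Lelong number less than one;
and the H\"ormander--Bombieri theorem. The last is our only use of $L^2$ theory.
It is invoked once, to know that a multiplier ideal is not zero. Skoda's lemma
reduces to one complex variable, as we recall in the appendix. In exchange, the
method is limited to dimension two.

\smallskip
The idea is as follows. A volume computation shows that integrability forces
$\nu(u)<\nu(\psi)+A(\nu)$ for each $\nu$. The difficulty is to pass from these
inequalities to the integrability of $|\psi|^2e^{-2\lambda u}$ for some
$\lambda>1$. If this fails at the origin, it fails at some point of the blowup,
and so on indefinitely. Along the resulting sequence of points, the strict
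transforms of $u$ have decreasing Lelong numbers $m_n$. If these stay at least
$1$, the points lie on an analytic curve, and after splitting off that curve the
Lelong numbers tend to zero. Otherwise, either we meet a smooth point of the
exceptional divisor after $m_n$ has dropped below $1$, or we eventually meet
only nodes and $m_n\to0$. In each of the three cases, a substitution
$(z,w)=(Z^k,W^l)$ absorbs the divisorial part of the singularity into the volume
form, and Skoda's lemma gives a contradiction.

\smallskip
Several ingredients come from earlier work. The study of psh functions through
their strict transforms is due to Mimouni, and Blel and Mimouni~\cite{BM} applied
it to integrability at the critical Lelong number. Guedj~\cite{Gue} and Favre
and Jonsson~\cite{FJ1} showed that blowups make the Lelong numbers small, up to
a divisor. Section~\ref{S-lelong} is a weak form of this along a single sequence
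of points. For graded systems of ideals on surfaces, Jonsson and
Musta\c{t}\u{a}~\cite[Section~9]{JM} gave an algebraic argument by point
blowups. The substitution above is Kiselman's way of turning directional numbers
into Lelong numbers~\cite{Kis}. The selection of points by compactness goes back
to Zariski, and the volume computation is that of~\cite{FJ2} in other
coordinates. The results below are thus not new; our contribution is the proof of
Proposition~\ref{P-int}.

\smallskip
Section~\ref{S-back} fixes the notation and Section~\ref{S-lelong} studies the
numbers $m_n$. We prove $(\star)$ in Section~\ref{S-main} and turn to singularity
exponents in Section~\ref{S-exp}.

\section{Background}\label{S-back}

\subsection{Conventions}
Psh functions are not identically $-\infty$, and $\log|z|$ has Lelong number one
at the origin. A \emph{chart} consists of a finite, possibly empty, composition
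$\pi$ of point blowups above $0\in\C^2$, a point $q\in\pi^{-1}(0)$, and
holomorphic coordinates $(z,w)$ centered at $q$. We write $J\pi$ for the Jacobian
determinant in these coordinates. Throughout,
\begin{equation*}
  \sigma(z,w)=(z,zw)
  \qquad\text{and}\qquad
  Q=[0,\infty)^2\setminus\{(0,0)\}.
\end{equation*}

\subsection{Two classical results}
\begin{Lemma}[Skoda~\cite{Sko}]\label{L-skoda}
If a psh function $v$ has Lelong number less than $1$ at a point, then $e^{-2v}$
is integrable near that point.
\end{Lemma}

\begin{Thm}[H\"ormander--Bombieri, {\cite[Theorem~4.4.4]{Hor}}]\label{T-HB}
Let $v$ be psh on a ball $B$, with $e^{-2v}$ integrable near some point of $B$.
Then $\int_B|f|^2e^{-2v}<\infty$ for some holomorphic $f\not\equiv0$ on $B$.
\end{Thm}

\subsection{Kiselman numbers}
Let $v$ be psh near the origin of the coordinates $(z,w)$. For $a,b$ large, put
\begin{equation*}
  \Phi(a,b)=-\sup\{v\ ;\ |z|\le e^{-a},\ |w|\le e^{-b}\}.
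\end{equation*}
By the maximum principle, the supremum may be taken over the torus
$|z|=e^{-a}$, $|w|=e^{-b}$. The function $\Phi$ is finite, nondecreasing and
concave. The \emph{Kiselman number}~\cite{Kis} with weight $(s,t)\in Q$ is its
slope at infinity,
\begin{equation*}
  K_v(s,t)=\lim_{\tau\to\infty}\frac{\Phi(a+\tau s,b+\tau t)}{\tau}
  =\inf_{\tau>0}\frac{\Phi(a+\tau s,b+\tau t)-\Phi(a,b)}{\tau},
\end{equation*}
which by concavity does not depend on $(a,b)$. The following properties can be
read off from this formula.
\begin{itemize}
\item[(K1)] $K_v$ is nonnegative, homogeneous of degree one, nondecreasing in
  each variable, and upper semicontinuous on $Q$. The Lelong number of $v$ is
  $K_v(1,1)$. Adding $\alpha\log|z|+\beta\log|w|+O(1)$ to $v$ adds
  $\alpha s+\beta t$ to $K_v$.
\item[(K2)] $v\le-\tau K_v(s,t)+O(1)$ on
  $\{|z|\le e^{-a-\tau s},\ |w|\le e^{-b-\tau t}\}$, uniformly in $\tau\ge0$.
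  In particular, if $\beta\le K_v(0,1)$, then $v-\beta\log|w|$ is bounded above
  near the origin and so extends to a psh function. The same holds for
  $v-\alpha\log|z|$ if $\alpha\le K_v(1,0)$.
\item[(K3)] $K_{v\circ\sigma}(s,t)=K_v(s,s+t)$, since $\sigma$ maps tori onto
  tori.
\end{itemize}
For a nonzero holomorphic germ $h=\sum c_{ij}z^iw^j$, Cauchy's inequalities give
$K_{\log|h|}(s,t)=\min\{si+tj\ ;\ c_{ij}\ne0\}$. This is continuous on $Q$.

\subsection{Valuations}
A chart and a weight $(s,t)\in Q$ define a valuation $\nu$. For $u$ psh and
$\psi\ne0$ holomorphic near $0\in\C^2$, we set
\begin{equation*}
  \nu(u)=K_{u\circ\pi}(s,t),\quad
  \nu(\psi)=\nu(\log|\psi|),\quad
  A(\nu)=s+t+K_{\log|J\pi|}(s,t).
\end{equation*}
Let $\cW$ be the set of all these valuations, and $\cVqm$ the subset obtained
with $s,t>0$. Up to scaling, which does not affect $(\star)$, the elements of
$\cVqm$ are the quasimonomial valuations of~\cite{FJ2}, and $\nu(u)$ and $A(\nu)$
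have the same meaning as there. The weights $(1,0)$ and $(0,1)$ give the orders
of vanishing along the two axes. The numbers $\nu(u)$ and $A(\nu)$ are known to
depend only on the valuation~\cite{FJ1,BFJ}. We shall not use this, so an element
of $\cW$ may be regarded simply as a chart with a weight.

Once $u$ and $\psi$ are fixed, we put, in any chart, $g=(\psi\circ\pi)\,J\pi$ and
\begin{equation*}
  \delta(s,t)=\nu(\psi)+A(\nu)-\nu(u)
  =s+t+K_{\log|g|}(s,t)-K_{u\circ\pi}(s,t).
\end{equation*}
The function $\delta$ is homogeneous and lower semicontinuous on $Q$. Composing
the chart with $\sigma$ replaces $g$ by $z\cdot(g\circ\sigma)$. By~(K3), it
therefore replaces $\delta$ by
\begin{equation}\label{e-delta}
  \delta'(s,t)=\delta(s,s+t).
\end{equation}

\subsection{Infinitely near points}
A \emph{sequence of infinitely near points} is a sequence $p_0=0,p_1,p_2,\dots$,
where $p_{n+1}$ lies on the exceptional curve $E_n$ of the blowup at $p_n$. We
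write $\pi_n$ for the composition of the first $n$ blowups. A curve \emph{passes
through} $p_n$ if its strict transform does. For $n\ge1$, the point $p_n$ is
\emph{free} if exactly one exceptional curve passes through it, and a
\emph{satellite} if two do. We use the following standard facts~\cite{CA}, the
first of which is embedded resolution.
\begin{itemize}
\item[(C1)] If an irreducible curve germ $C$ passes through every $p_n$, then for
  large $n$ the point $p_n$ is free, and $C$ is smooth at $p_n$ and transverse
  to $E_{n-1}$. If all of $p_1,p_2,\dots$ are free, then $C$ is smooth at the
  origin.
\item[(C2)] If $p_1,\dots,p_r$ are free, some smooth curve germ passes through
  $p_0,\dots,p_r$.
\end{itemize}

\section{Lelong numbers at infinitely near points}\label{S-lelong}

Fix a psh function $u$ and a sequence of infinitely near points. We define the
\emph{strict transforms} $u_n$, psh near $p_n$, starting from $u_0=u$. Let $m_n$
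be the Lelong number of $u_n$ at $p_n$. Choose coordinates at $p_n$ and $p_{n+1}$
in which the blowup is $\sigma$, so that $E_n=\{z=0\}$, and set
\begin{equation*}
  u_{n+1}=u_n\circ\sigma-m_n\log|z|.
\end{equation*}
This is psh by~(K2), since $K_{u_n\circ\sigma}(1,0)=K_{u_n}(1,1)=m_n$. Other
choices change it by a pluriharmonic function. From~(K3) and the monotonicity
in~(K1) we get the basic inequality
\begin{equation}\label{e-basic}
  K_{u_{n+1}}(s,t)=K_{u_n}(s,s+t)-m_ns\le m_n(s+t)-m_ns=m_nt.
\end{equation}
In particular $m_{n+1}\le m_n$, and we set $\mu=\lim m_n$.

By induction, in coordinates at $p_n$ whose axes contain the exceptional divisor,
\begin{equation}\label{e-total}
  u\circ\pi_n=\alpha\log|z|+\beta\log|w|+u_n+O(1),\qquad\alpha,\beta\ge0,
\end{equation}
where the coefficient of a non-exceptional axis is zero.

\begin{Prop}\label{P-lelong}
The numbers $m_n$ have the following properties.
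\begin{itemize}
\item[(i)] If $(z,w)$ are coordinates at $p_n$ and $\{w=0\}$ passes through
  $p_{n+k-1}$, then $m_n+\dots+m_{n+k-1}=K_{u_n}(1,k)$.
\item[(ii)] If $E_n$ passes through $p_j$, then $m_{n+1}+\dots+m_j\le m_n$.
\item[(iii)] If $\mu>0$, only finitely many $p_n$ are satellites.
\item[(iv)] If $\mu\ge1$, some irreducible analytic curve germ passes through
  every $p_n$.
\end{itemize}
\end{Prop}

\begin{proof}
Assertion~(i) follows by induction on $k$ from the equality in~\eqref{e-basic},
which gives $K_{u_n}(1,k)=m_n+K_{u_{n+1}}(1,k-1)$. For~(ii), apply~(i) at
$p_{n+1}$ to the curve $E_n=\{z=0\}$, with the coordinates exchanged. The sum is
$K_{u_{n+1}}(j-n,1)$, which is at most $m_n$ by~\eqref{e-basic}.

If $p_j$ is a satellite, some $E_n$ with $n\le j-2$ passes through it, and~(ii)
gives $2\mu\le(j-n)\mu\le m_n$. If $\mu>0$, then $m_n\ge2\mu$ holds for only
finitely many $n$, and $j\le n+m_0/\mu$. This proves~(iii).

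We turn to~(iv). By Lemma~\ref{L-skoda}, $e^{-4u}$ is integrable near any point
where $u$ is finite. Theorem~\ref{T-HB} thus provides $f\not\equiv0$ with
$|f|^2e^{-4u}$ integrable near the origin. As $\{f=0\}$ has finitely many
branches, it suffices to show that it passes through every $p_n$.

Suppose not. By~(iii), for large $n$ the point $p_n$ is free and $\{f=0\}$ does
not pass through it. Near $p_n$, with $E_{n-1}=\{z=0\}$, we then have
\begin{equation*}
  (f\circ\pi_n)\,J\pi_n=z^{i_n}\cdot\text{unit},
  \qquad
  u\circ\pi_n=\alpha_n\log|z|+u_n+O(1),
\end{equation*}
where $i_{n+1}=i_n+1$ and $\alpha_{n+1}=\alpha_n+m_n$. Since $u_n$ is bounded
above, a change of variables shows that $|z|^{2(i_n-2\alpha_n)}$ is integrable
near $p_n$. Hence $i_n-2\alpha_n>-1$. But this quantity drops by $2m_n-1\ge1$ at
each step, a contradiction.
\end{proof}

\section{Multiplier ideals of psh functions}\label{S-main}

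We prove $(\star)$ in the following form. The case $\psi=0$ is trivial.

\begin{Thm}\label{T-main}
Let $u$ be psh near the origin in $\C^2$ and let $\psi$ be a nonzero holomorphic
germ. The following are equivalent:
\begin{itemize}
\item[(a)] $\psi\in\cJ(u)$;
\item[(b)] $\nu(u)<\nu(\psi)+A(\nu)$ for every $\nu\in\cW$;
\item[(c)] $\psi\in\cJ(\lambda u)$ for some $\lambda>1$;
\item[(d)] $\sup_{\nu\in\cVqm}\nu(u)/(\nu(\psi)+A(\nu))<1$.
\end{itemize}
If they fail, then $\vol\{|\psi|^2e^{-2u}>R\}\gtrsim R^{-1}$ as $R\to\infty$, in
any neighborhood of the origin.
\end{Thm}

The theorem results from two propositions.

\begin{Prop}\label{P-nonint}
If $\delta(s,t)\le0$ for some chart and some $(s,t)\in Q$, then the volume
estimate of Theorem~\ref{T-main} holds, and $\psi\notin\cJ(u)$.
\end{Prop}

\begin{Prop}\label{P-int}
If $\delta>0$ on $Q$ in every chart, then $\psi\in\cJ(\lambda u)$ for some
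$\lambda>1$.
\end{Prop}

\begin{proof}[Proof of Theorem~\ref{T-main}]
The propositions give (a)$\Rightarrow$(b)$\Rightarrow$(c) and the volume
estimate. As $u$ is bounded above, (c) implies~(a). Applying
(a)$\Rightarrow$(b) to $\lambda u$ shows that under~(c) the supremum in~(d) is at
most $1/\lambda$. Finally, the supremum does not change if $\cVqm$ is replaced by
$\cW$. Indeed, in a given chart the numerator is nondecreasing in $(s,t)$, and the
denominator is continuous and positive on $Q$. Hence (d) implies~(b).
\end{proof}

\begin{Remark}
Let $S$ be the supremum in~(d). It is finite by Lemma~\ref{L-skoda} and the
theorem. If $S>0$, then (d) fails for $u/S$, hence so does~(b). Thus $S$ is
attained, at a quasimonomial valuation or at the order of vanishing along an
analytic curve.
\end{Remark}

\subsection{Non-integrability}
\begin{proof}[Proof of Proposition~\ref{P-nonint}]
Let $\nu$ be the valuation in question and put
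$D_\tau(z,w)=(e^{-\tau s}z,e^{-\tau t}w)$. If $h\not\equiv0$ is holomorphic near
$q$, then $e^{\tau K_{\log|h|}(s,t)}\,h\circ D_\tau$ converges uniformly on a
small bidisc, as $\tau\to\infty$, to the sum of the terms of lowest weight in $h$.
In an arbitrarily small bidisc, choose a closed ball $B$ on which these limits do
not vanish for $h=\psi\circ\pi$ and $h=J\pi$. Set $\Omega_\tau=\pi(D_\tau B)$.

Since $\pi$ is injective off the exceptional divisor, for large $\tau$ we have
\begin{equation*}
  \vol\Omega_\tau=\int_{D_\tau B}|J\pi|^2\gtrsim e^{-2\tau A(\nu)}.
\end{equation*}
On $\Omega_\tau$, the choice of $B$, (K2) and the assumption give
\begin{equation*}
  |\psi|^2e^{-2u}\gtrsim e^{2\tau(\nu(u)-\nu(\psi))}\ge e^{2\tau A(\nu)}.
\end{equation*}
Taking $e^{2\tau A(\nu)}$ to be a fixed large multiple of $R$ proves the volume
estimate. Non-integrability follows, as $\int^\infty R^{-1}\,dR=\infty$.
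\end{proof}

\subsection{Integrability}
\begin{Def}
A point $q\in\pi^{-1}(0)$ is \emph{critical} if there is no $\lambda>1$ for which
$|g|^2e^{-2\lambda u\circ\pi}$ is integrable near $q$.
\end{Def}

This does not depend on the coordinates at $q$. We shall rule out critical points
by the next lemma.

\begin{Lemma}\label{L-local}
Suppose that in a chart at $q$ we have
\begin{equation*}
  u\circ\pi=\alpha\log|z|+\beta\log|w|+v+O(1),
\end{equation*}
where $\alpha,\beta\ge0$ and $v$ is psh with $K_v(s,t)\le mt$ on $Q$. Let
$l\ge1$ be an integer with $lm<1$. Assume that $\delta(1,0)>0$, and that either
$\beta=0$ or $\delta(0,1)>1/l$. Then $q$ is not critical.
\end{Lemma}

\begin{proof}
Let $z^iw^j$ be the largest monomial dividing $g$. By~(K1),
\begin{equation*}
  i+1-\alpha\ge\delta(1,0)>0
  \qquad\text{and}\qquad
  j+1-\beta\ge\delta(0,1).
\end{equation*}
Pick an integer $k\ge1$ with $1/k<i+1-\alpha$. For $\lambda>1$ close to $1$ we
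have $i-\lambda\alpha\ge1/k-1$, $j-\lambda\beta\ge1/l-1$ and $\lambda lm<1$.
Hence, near $q$,
\begin{equation*}
  |g|^2e^{-2\lambda u\circ\pi}\lesssim|z|^{2/k-2}\,|w|^{2/l-2}\,e^{-2\lambda v}.
\end{equation*}
Under the substitution $(z,w)=(Z^k,W^l)$, the integral of the right hand side over
a small bidisc becomes a constant times $\int e^{-2\lambda v(Z^k,W^l)}$. The
function $\lambda v(Z^k,W^l)$ has Lelong number
$\lambda K_v(k,l)\le\lambda lm<1$ at the origin, so Lemma~\ref{L-skoda} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P-int}]
Suppose that the origin is critical. The blowup of a critical point $p$ contains a
critical point on its exceptional curve. Otherwise, by compactness and since $u$
is bounded above, a single $\lambda>1$ would work near the whole curve, hence near
$p$ by a change of variables. We thus obtain a sequence $(p_n)$ of critical
infinitely near points, to which we apply Section~\ref{S-lelong}. In each of three
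cases we shall contradict Lemma~\ref{L-local} at some $p_{n+1}$.

\smallskip
\textbf{Case 1}: \emph{$m_n\ge1$ for all $n$.}
Let $C$ be the curve given by Proposition~\ref{P-lelong}~(iv). By~(C1) there are
$N$ and coordinates at $p_N$ in which the exceptional divisor is $\{z=0\}$ and
$C=\{w=0\}$. Composing repeatedly with $\sigma$ gives charts of the same kind at
every $p_n$, $n\ge N$. By~\eqref{e-delta}, the positive number $\delta(0,1)$ is
the same in all of them. Fix an integer $l>1/\delta(0,1)$, and then $n\ge N$ with
$l(m_n-\mu)<1$.

Proposition~\ref{P-lelong}~(i) gives $K_{u_{n+1}}(1/k,1)\ge\mu$ for all $k$, so
$K_{u_{n+1}}(0,1)\ge\mu$ by upper semicontinuity. Hence $v=u_{n+1}-\mu\log|w|$ is
psh by~(K2), and $K_v(s,t)\le(m_n-\mu)t$ by~\eqref{e-basic}. In view
of~\eqref{e-total}, the lemma applies with $\beta=\mu$ and $m=m_n-\mu$.

\smallskip
\textbf{Case 2}: \emph{for some $n$, we have $m_n<1$ and $p_{n+1}$ is free.}
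By~\eqref{e-basic} and~\eqref{e-total}, the lemma applies with $v=u_{n+1}$,
$m=m_n$, $\beta=0$ and $l=1$.

\smallskip
\textbf{Case 3}: \emph{neither of the above.}
Then there is $N$ such that $p_n$ is a satellite for all $n\ge N$, and $\mu=0$ by
Proposition~\ref{P-lelong}~(iii). Take coordinates at $p_N$ in which the
exceptional divisor is $\{zw=0\}$. As $\delta$ is positive, homogeneous and lower
semicontinuous, there is $\eta>0$ such that
\begin{equation*}
  \delta(s,t)\ge\eta\,(s+t)\quad\text{on }Q.
\end{equation*}
The next point is a satellite. After exchanging $z$ and $w$ if necessary, it is
therefore the origin of the chart obtained by composing with $\sigma$. There the
exceptional divisor is again $\{zw=0\}$, and the inequality persists
by~\eqref{e-delta}. Continuing, we get $\delta(0,1)\ge\eta$ at every $p_n$,
$n\ge N$. Fix an integer $l>1/\eta$, and then $n\ge N$ with $lm_n<1$.
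By~\eqref{e-basic} and~\eqref{e-total}, the lemma applies with $v=u_{n+1}$ and
$m=m_n$.
\end{proof}

\section{Singularity exponents}\label{S-exp}

The \emph{singularity exponent} of $u$ is $c(u)=\sup\{c>0\ ;\ 1\in\cJ(cu)\}$. It
is positive by Lemma~\ref{L-skoda}. If it is infinite, then $\nu(u)=0$ for all
$\nu\in\cW$ by Proposition~\ref{P-nonint}. In the remaining case we
recover~\cite[Corollaries~5.1 and~5.4]{FJ2}.

\begin{Cor}\label{C-exp}
Suppose $c=c(u)$ is finite. Then $e^{-2cu}$ is not integrable near the origin, and
$\vol\{u<\log r\}\gtrsim r^{2c}$ as $r\to0$. Moreover,
\begin{equation*}
  \frac1c=\sup_{\nu\in\cVqm}\frac{\nu(u)}{A(\nu)}=\max K_u(s,t),
\end{equation*}
the maximum being over all coordinate systems at $0\in\C^2$ and all $s,t\ge0$
with $s+t=1$.
\end{Cor}

\begin{Remark}
The maximum is thus attained at a valuation of multiplicity one, in the
terminology of~\cite{FJ2}. Since $K_u$ is nondecreasing, restricting to $s,t>0$
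does not change the supremum.
\end{Remark}

\begin{proof}
Take $\psi=1$ and rescale $u$ so that $c=1$. The origin is then critical.
Theorem~\ref{T-main}, applied to $u$ and to $c'u$ for $c'<1$, gives everything but
the last equality. It also gives $K_u(s,t)\le s+t$ in all coordinates at the
origin.

Suppose that this inequality is always strict. Call a chart \emph{toric} if it
arises from coordinates at $0\in\C^2$ by compositions with $\sigma$ and exchanges
of the two coordinates. By~\eqref{e-delta}, $\delta>0$ on $Q$ in every toric
chart. We check that this is all the proof of Proposition~\ref{P-int} requires,
which will contradict the criticality of the origin.

We begin with two observations. First, $m_0=K_u(1,1)<2$. If $p_j$ is a satellite,
then Proposition~\ref{P-lelong}~(ii) gives $2m_j\le m_0$, so $m_j<1$. Second,
suppose that $p_1,\dots,p_r$ are free and $p_{r+1},\dots,p_n$ are satellites,
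where $0\le r\le n$. Then $p_n$ is the origin of a toric chart. Indeed, take the
curve in~(C2) as an axis at the origin, and note that the exceptional curves
through the origin of a toric chart are among its axes.

In Case~1 there are no satellites, by the first observation, so $C$ is smooth
by~(C1). Taking $C$ as an axis at the origin, we may choose all the charts toric.

In Case~2, take $n$ minimal. By the first observation, no satellite among
$p_1,\dots,p_{n-1}$ is followed by a free point, so $p_n$ is the origin of a toric
chart. The only inequality used in this case is $\delta(1,0)>0$ at $p_{n+1}$, that
is, $\delta(1,1)>0$ at $p_n$. It holds because $\delta(1,1)$ involves only Lelong
numbers and hence does not depend on the coordinates at $p_n$.

In Case~3, no satellite at all is followed by a free point. We may therefore start
from a toric chart at $p_N$, and the later charts are toric as well.
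\end{proof}

\appendix
\section{Skoda's lemma}

For completeness we prove Lemma~\ref{L-skoda} by the classical restriction to
lines; compare~\cite[Section~4.4]{Hor}.

\begin{proof}[Proof of Lemma~\ref{L-skoda}]
Let $v$ have Lelong number less than $\gamma<1$ at the origin. Fix $T>4$ so large
that $\theta:=\gamma\log(T+1)/\log(T/4)<1$. The maximum $M(r)$ of $v$ on the
closed ball of radius $r$ is convex in $\log r$, and its slope tends to the Lelong
number as $r\to0$. After adding a constant to $v$, we may thus fix $r$ with
$M((T+1)r)=0$ and $M(r)\ge-\gamma\log(T+1)$. Choose $a$ with $\|a\|\le r$ and
$v(a)=M(r)$.

For a unit vector $\xi$, the function $h(\zeta)=v(a+r\zeta\xi)$ is subharmonic and
nonpositive on the disc $|\zeta|<T$. Let $\rho$ be the part of its Riesz measure
in $|\zeta|<4$, and $\kappa$ the mass of $\rho$. Write $h=h_1+h_2$, where $h_1$ is
the Green potential of $\rho$ in $|\zeta|<T$. Then $h_1,h_2\le0$, so both are at
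least $-\gamma\log(T+1)$ at $0$. Since $h_1(0)\le-\kappa\log(T/4)$, we get
$\kappa\le\theta$. Since $h_2$ is harmonic on $|\zeta|<4$, Harnack's inequality
gives $h_2\ge-3\gamma\log(T+1)$ on $|\zeta|\le2$.

The Green function with pole $\omega$ is at least $\log(|\zeta-\omega|/2T)$. If
$\kappa>0$, Jensen's inequality therefore yields
\begin{equation*}
  e^{-2h_1(\zeta)}\le\frac1\kappa\int
  \Bigl(\frac{2T}{|\zeta-\omega|}\Bigr)^{2\theta}\,d\rho(\omega),
\end{equation*}
while $h_1=0$ if $\kappa=0$. As $\theta<1$, the integral of $e^{-2h}$ over
$|\zeta|<2$ is bounded independently of $\xi$. Integrating over $\xi$, we find
that $e^{-2v}$ is integrable on the ball of center $a$ and radius $2r$, which is a
neighborhood of the origin.
\end{proof}

\end{document}
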